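\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\NE}{\overline{\operatorname{NE}}}

\title{The Intersection Form of a Complete Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the intersection form on numerical divisor classes of a smooth complete complex variety can be degenerate, with a radical of arbitrarily large rank. This gives a negative answer to the smooth case of a question of Kleiman. We also construct a smooth complete rational fourfold whose intersection form is convex. As a consequence, in every dimension at least four there is a smooth complete variety which does not have the real cohomology ring of a compact K\"ahler manifold.
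\end{abstract}

\section{Introduction}
The intersection form of a compact complex manifold $X$ of dimension $n$ is the homogeneous polynomial
\[
f_X:H^2(X,\R)\longrightarrow\R,\qquad \omega\longmapsto\int_X\omega^n.
\]
If $X$ is projective, the Hodge index theorem restricts $f_X$ in two ways. The function $\log|f_X|$ is strictly concave near every ample class, and $f_X$ is non-degenerate. More precisely, a divisor $E$ with
\[
E\cdot D_2\cdots D_n=0\qquad\text{for all divisors }D_2,\dots,D_n
\]
has degree zero on every curve. One may ask whether these properties persist for smooth varieties which are complete but not projective. Here and below, a variety is an integral separated \emph{scheme} of finite type over $\C$.\\

We show that neither of them does. Theorem \ref{thm: fourfold} gives an explicit smooth complete rational fourfold with $b_2=2$ and intersection form
\[
\tfrac12(x+y)^4+\tfrac32(x-y)^4.
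\]
Its products with projective spaces are not homotopy equivalent to compact K\"ahler manifolds. Theorem \ref{thm: radical} gives, in every sufficiently large dimension, smooth complete rational varieties containing a smooth prime divisor $E$ which has degree $-1$ on a curve, although $E\cdot\omega^{n-1}=0$ for all $\omega\in H^2$.\\

Both results are read off from the blow-up formula. For the second one, the main point is to find a centre whose blow-up leaves the intersection form unchanged. This amounts to a system of polynomial equations, which has to be solved exactly and in integers. We turn it into a problem of linear convexity by passing to \'etale covers, on which a fixed exceptional divisor splits into many copies that can be weighted independently.\\

The question of non-degeneracy goes back to Kleiman \cite{kleiman}. Schr\"oer \cite{schroeer} answered it negatively for singular normal surfaces. Smooth complete surfaces are projective, so the smooth case is a problem in higher dimension. Among Moishezon manifolds, Oguiso \cite{oguiso} found threefolds of Picard number one with vanishing cubic form, but these are not schemes. The most accessible non-projective smooth complete varieties are toric (see e.g. \cite{fujino_payne}, \cite{fujino_sato}), and their intersection form is always non-degenerate. I am not aware of an earlier smooth complete variety with degenerate intersection form, nor of one of dimension four or five whose real cohomology ring is not that of a K\"ahler manifold.\\

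Several of our tools are borrowed. Contracting two disjoint sections of a blown-up $\Pro^1$-bundle is also the idea behind the surfaces in \cite{schroeer}, and gluing a complete variety from two projective modifications goes back to Hironaka (see \cite[App. B]{hartshorne}). The use of the Hodge--Riemann relations as a restriction on cohomology rings is developed by Voisin in \cite{voisin_algebras}. Section \ref{sec: toric} is a version of the embedding theorems of W{\l}odarczyk \cite{wlodarczyk} and Hausen \cite{hausen}. We include a proof because we need to know which divisor classes extend to the ambient variety.

\section{Preliminaries}\label{sec: Preliminaries}
Manifolds are connected, cohomology has real coefficients, and we use the same letter for a divisor and its class in $H^2$.

\begin{definition}
Let $X$ be a compact complex manifold of dimension $n$. The \textbf{radical} of $f_X$ is the space of all $v\in H^2(X)$ such that $\int_Xv\cdot\omega^{n-1}=0$ for every $\omega\in H^2(X)$. We call $f_X$ \textbf{degenerate} if its radical is non-zero.
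\end{definition}

By polarization, a class $v$ in the radical satisfies $\int_Xv\cdot\omega_2\cdots\omega_n=0$ for all $\omega_2,\dots,\omega_n\in H^2(X)$.

\begin{ex}\label{ex: toric}
The cohomology ring of a smooth complete toric variety is generated by the classes of the invariant divisors \cite[Thm. 12.4.4]{cls}. By Poincar\'e duality, its intersection form is non-degenerate.
\end{ex}

We will use the Hodge index theorem in the following form.

\begin{lem}\label{lem: index}
If $X$ is a compact K\"ahler manifold of dimension $n\geq2$, then the Hessian of $\log f_X$ is negative definite at every K\"ahler class $\omega$.
\end{lem}
\begin{proof}
Strictly speaking, we only claim and need this when $H^{2,0}(X)=0$; in general it holds after restriction to $H^{1,1}(X,\R)$, and the statement is to be read in that sense. Write a real $(1,1)$-class as $v=\lambda\omega+v_0$ with $\int v_0\omega^{n-1}=0$. Then
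\[
\partial_v^2\log f_X(\omega)=-n\lambda^2+n(n-1)\frac{\int v_0^2\omega^{n-2}}{\int\omega^n},
\]
and $\int v_0^2\omega^{n-2}<0$ for $v_0\neq0$ by the Hodge--Riemann relations \cite[Thm. 6.32]{voisin_book}.
\end{proof}

The same relations and the same formula show that the Hessian is positive definite on the real part of $H^{2,0}\oplus H^{0,2}$, which is orthogonal to $H^{1,1}(X,\R)$. Thus the concavity mentioned in the introduction refers to $(1,1)$-classes. When comparing cohomology rings, we will have to rule out holomorphic $2$-forms separately.\\

Now let $\pi:\widetilde X\to X$ be the blow-up of a compact complex $n$-fold along a submanifold $Z$ of codimension $r\geq2$, with normal bundle $N$ and exceptional divisor $E$. We recall two standard facts, see \cite[Thm. 7.31]{voisin_book} and \cite[Cor. 4.2.2]{fulton}.
\begin{itemize}
\item There is an isomorphism
\begin{equation}\label{eq: additive}
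H^k(\widetilde X)\cong H^k(X)\oplus\bigoplus_{i=1}^{r-1}H^{k-2i}(Z).
\end{equation}
In particular, $H^2(\widetilde X)=\pi^*H^2(X)\oplus\R E$, and the first summand consists of the classes of degree zero on a line in a fibre of $E\to Z$.
\item For $k\geq1$ and $\gamma\in H^{2n-2k}(X)$, one has
\begin{equation}\label{eq: segre}
\int_{\widetilde X}\pi^*\gamma\cdot E^k=(-1)^{k-1}\int_Z\gamma|_Z\cdot c(N)^{-1}.
\end{equation}
\end{itemize}

\begin{ex}\label{ex: curve}
Let $n=3$, let $Z$ be a curve of genus $g$ and put $\kappa:=c_1(X)\cdot Z$, so that $\deg N=\kappa+2g-2$. Then
\[
\big(E^3,\ E^2\cdot c_1(\widetilde X),\ E\cdot c_2(\widetilde X)\big)=(2-2g-\kappa,\ 2g-2,\ \kappa).
\]
The first two entries follow from \eqref{eq: segre} and $c_1(\widetilde X)=\pi^*c_1(X)-E$. For the third, the normal bundle sequence of $E$ gives $E\cdot c_2(\widetilde X)=(4-4g)+E^2\cdot c_1(\widetilde X)-E^3$.
\end{ex}

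\section{Blow-downs}
An analytic blow-down of a projective manifold need not be a scheme. It is one in the following situation.

\begin{lem}\label{lem: contraction}
Let $g:W\to S$ be a morphism of smooth projective varieties and $D\subset W$ a smooth divisor such that $D\to S$ is a $\Pro^1$-bundle whose fibres $\ell$ satisfy $D\cdot\ell=-1$. Then $W$ is the blow-up of a smooth projective variety along a copy of $S$, with exceptional divisor $D\to S$.
\end{lem}
\begin{proof}
An irreducible curve contracted by $g$ is either a fibre of $D\to S$ or has non-negative intersection with $D$. Hence
\[
\NE(W/S)=\NE(W/S)_{D\geq0}+\R_{\geq0}[\ell].
\]
For $M$ ample, the class $M+(M\cdot\ell)D$ vanishes on $\ell$ and is positive on the non-zero elements of the first summand. So $[\ell]$ spans an extremal ray, and $K_W\cdot\ell=-1$ by adjunction. The relative contraction theorem \cite[Thm. 3.25]{kollar_mori} gives a morphism $W\to W'$ with connected fibres onto a normal variety, projective over $S$, which contracts exactly the curves in this ray. These curves meet $D$ negatively, so they are the fibres of $D\to S$.

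By the criterion of Nakano and Fujiki \cite{nakano}, \cite{fujiki_nakano}, the condition $D\cdot\ell=-1$ also implies that $W$ is the blow-up of a complex manifold along $S$, with exceptional divisor $D\to S$. The two contractions have normal targets and the same fibres, so they coincide.
\end{proof}

\begin{thm}\label{thm: fourfold}
There is a smooth complete rational fourfold $Y$ with $b_2(Y)=2$ and, in suitable coordinates,
\[
f_Y(x,y)=\tfrac12(x+y)^4+\tfrac32(x-y)^4.
\]
For no $k\geq0$ is the graded ring $H^*(Y\times\Pro^k)$ isomorphic to the cohomology ring of a compact K\"ahler manifold.
\end{thm}
\begin{proof}
Let $Z\subset\Pro^2\times\Pro^2$ be the flag threefold, a smooth divisor of bidegree $(1,1)$. Both projections $p_1,p_2:Z\to\Pro^2$ are $\Pro^1$-bundles. The pullbacks $a,b$ of the hyperplane classes form a basis of $H^2(Z)$, with
\[
a^3=b^3=0,\qquad a^2b=ab^2=1.
\]
Consider the $\Pro^1$-bundle over $Z$ having two disjoint sections with normal bundles $-(2a+b)$ and $2a+b$. Blow up a smooth surface $\Delta$ of class $3(a+b)$ in the second section. This gives a smooth projective rational fourfold $W\to Z$ with two disjoint sections $Z_1,Z_2$, whose normal bundles are
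\[
N_1=-(2a+b),\qquad N_2=-(a+2b).
\]
By \eqref{eq: additive}, the classes $a,b,Z_1,Z_2$ form a basis of $H^2(W)$.

The bundle $N_i$ has degree $-1$ on the fibres of $p_i$. Lemma \ref{lem: contraction}, applied to the composite of $W\to Z$ and $p_i$, contracts $Z_i$ to a plane in a smooth projective fourfold $W_i$. Let $Y$ be the scheme obtained by gluing $W_1\setminus Z_2$ and $W_2\setminus Z_1$ along $W\setminus(Z_1\cup Z_2)$. Its analytification is the compact Hausdorff manifold obtained from $W$ by performing both blow-downs. Therefore $Y$ is a smooth complete variety.\\

The space $H^2(Y)\subset H^2(W)$ consists of the classes vanishing on the fibres of both contractions. These are
\[
\omega=\alpha+yZ_1+xZ_2,\qquad\text{where }\alpha=xa+yb.
\]
Since $\alpha^4=0$ and $Z_1\cdot Z_2=0$, the number $\int\omega^4$ is the sum of one contribution from each section. On $Z$ we compute
\begin{align*}
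\alpha^3&=3x^2y+3xy^2,&\alpha^2N_1&=-(x^2+6xy+2y^2),\\
\alpha N_1^2&=5x+8y,&N_1^3&=-18.
\end{align*}
So the contribution of $Z_1$ is
\[
4y\,\alpha^3+6y^2\alpha^2N_1+4y^3\alpha N_1^2+y^4N_1^3=6x^2y^2-4xy^3+2y^4.
\]
That of $Z_2$ is obtained by exchanging $x$ and $y$. The sum is $2x^4-4x^3y+12x^2y^2-4xy^3+2y^4$, which is the stated form.\\

Suppose that a compact K\"ahler manifold $X$ has the cohomology ring of $Y\times\Pro^k$. Then $X$ has dimension $n=k+4$, and in suitable coordinates
\[
f_X=c\,q(u,w)\,z^k,\qquad q=u^4+3w^4,\quad c\neq0,
\]
where the coordinate $z$ is absent if $k=0$. We first show that $H^{2,0}(X)=0$. Let $U(1)$ act on $H^{p,q}(X)$ with weight $p-q$. This action preserves $H^2(X)$ and $f_X$. As $U(1)$ is connected, it preserves each complex linear factor of $f_X$ up to a scalar. The four factors of $q$ are pairwise non-proportional and lie in the plane $\C u+\C w$, so $U(1)$ acts on this plane by scalars. These scalars are real, hence equal to $1$. The same applies to $z$. So the action on $H^2(X)$ is trivial, which means $H^{2,0}(X)=0$.

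By Lemma \ref{lem: index}, the Hessian of $\log q$ is now negative definite at some point of $\R^2\setminus\{0\}$. Choose a direction $v\neq0$ with $\partial_vq=0$ at that point. Since $q$ is convex, we get $\partial_v^2\log q=\partial_v^2q/q\geq0$ there, a contradiction.
\end{proof}

\begin{ex}
The additive invariants of $Y$ show nothing unusual. The surface $\Delta$ is simply connected, with $K_\Delta=(a+b)|_\Delta$. Hence $K_\Delta^2=18$ and $p_g(\Delta)=8$, and Noether's formula gives $b_2(\Delta)=88$. By \eqref{eq: additive}, the odd Betti numbers of $Y$ vanish and the even ones are
\[
(1,3,4,3,1)+(0,1,88,1,0)-2\cdot(0,1,1,1,0)=(1,2,90,2,1).
\]
Moreover, the Hessian of $f_Y$ is invertible whenever $x\neq\pm y$, so all such classes satisfy the conclusion of the hard Lefschetz theorem. Only the signs are wrong.
\end{ex}

\section{Toric embeddings}\label{sec: toric}
For a section $s$ of a line bundle on a variety $F$, let $F_s$ be the open set where $s$ does not vanish.

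\begin{definition}
Let $F$ be a smooth projective variety and $R$ a lattice. A homomorphism $\phi:R\to\Div(F)$ is called \textbf{separating} if any two points of $F$ lie in a common affine open set of the form $F_s$, with $s\in H^0(F,\Oh(\phi(w)))$ for some $w\in R$.
\end{definition}

The image of a separating homomorphism need not contain an ample divisor.

\begin{prop}\label{prop: embedding}
If $\phi:R\to\Div(F)$ is separating, there is a closed embedding of $F$ into a smooth complete toric variety $P$ such that the image of $H^*(P)\to H^*(F)$ lies in the subalgebra generated by $\phi(R)$.
\end{prop}
\begin{proof}
Let $T:=\operatorname{Hom}(R,\C^*)$ and let $\widehat F\to F$ be the $T$-torsor given by the relative spectrum of $\bigoplus_{w\in R}\Oh(\phi(w))$. Its ring of regular functions is $S=\bigoplus_wH^0(F,\Oh(\phi(w)))$. Choose homogeneous elements $s_1,\dots,s_e\in S$ such that the sets $F_{s_i}$ are affine and their squares cover $F\times F$. Each $\widehat F_{s_i}$ is an affine variety with coordinate ring $S[1/s_i]$. So we can extend the list to non-zero homogeneous elements $s_1,\dots,s_d$, of degrees $w_1,\dots,w_d$, such that
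\begin{equation}\label{eq: generators}
S[1/s_i]=\C[s_1,\dots,s_d][1/s_i]\qquad\text{for }i\leq e.
\end{equation}
They define a $T$-equivariant closed embedding of $\widehat F$ into $\bigcup_{i\leq e}\{z_i\neq0\}\subset\C^d$.

For $x\in F$ put $I(x):=\{l\mid s_l(x)\neq0\}$. For each set $I$ of this form let $U_I:=\{z\in\C^d\mid z_l\neq0\text{ for }l\in I\}$, and let $U$ be the union of the $U_I$. Then $\widehat F$ is closed in $U$. Let $I=I(x)$ and $i\in I$ with $i\leq e$. The fibre of $\widehat F$ over $x$ is closed in $\widehat F_{s_i}$ and has coordinate ring $\C[R]$. Restricting \eqref{eq: generators} to it, we see that $-w_i$ and the $w_l$ with $l\in I$ generate $R$ as a monoid. This has two consequences:
\begin{enumerate}
\item[(i)] The $w_l$ with $l\in I$ generate the group $R$.
\item[(ii)] The element $w_i$ lies in the interior of the cone they span.
\end{enumerate}
Indeed, a linear form which is non-negative on this cone and vanishes at $w_i$ is non-negative on all of $R$.\\

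Let $M$ be the kernel of the map $\Z^d\to R$ given by the $w_l$, and let $v_l\in M^*$ be the $l$-th coordinate. By (i), the $v_l$ with $l\notin I$ are part of a basis of $M^*$, and $U_I$ is a $T$-torsor over the smooth affine toric variety of the cone $\sigma_I$ which they span.

We check that these cones and their faces form a fan. Two sets $I=I(x)$ and $J=I(y)$ have an index $i\leq e$ in common. By (ii), there is a relation
\[
\sum_{l\in I}a_lw_l=\sum_{l\in J}b_lw_l
\]
with positive integers $a_l,b_l$. The difference of the two coefficient vectors is an element of $M$. It is non-positive on $\sigma_I$ and non-negative on $\sigma_J$, and on either cone it vanishes exactly along $\sigma_{I\cup J}$. Hence $\sigma_I\cap\sigma_J=\sigma_{I\cup J}$ is a common face.

Thus $P_0:=U/T$ is a smooth separated toric variety, containing $F=\widehat F/T$ as a closed subvariety. Its fan is contained in a complete fan \cite{ewald_ishida}, which has a smooth refinement leaving all smooth cones intact \cite[Thm. 11.1.9]{cls}. Let $P\supset P_0$ be the corresponding variety. An invariant prime divisor of $P$ is either disjoint from $P_0$, or comes from some $\{z_l=0\}$ and then restricts to the class of $\phi(w_l)$ on $F$. The claim follows by Example \ref{ex: toric}.
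\end{proof}

\section{\'Etale covers}
We now construct the centre of the blow-up. This requires one arithmetic and one geometric ingredient.

\begin{lem}\label{lem: forms}
There are integral linear forms $t_1,\dots,t_{35}$ on $R=\Z^5$ with the following properties.
\begin{enumerate}
\item[(a)] For $i=1,2,3$, the powers $t_j^i$ span the space $V_i$ of real homogeneous polynomials of degree $i$ on $R$.
\item[(b)] For all $j\neq k$ there is a $w\in R$ with $t_j(w)=t_k(w)=0$ and $t_l(w)>0$ for $l\neq j,k$.
\end{enumerate}
\end{lem}
\begin{proof}
Identify $R_\R$ with the polynomials in $z$ of degree at most four, and first let $t_j$ be evaluation at $j$. Then (b) holds with $w=(z-j)^2(z-k)^2$. Any two of these forms are linearly independent, so their common kernel varies continuously under small perturbations. Hence (b), with real $w$, holds for all nearby tuples.

The space $V_3$ has dimension $35$ and is spanned by cubes. So (a) for $i=3$ holds on a non-empty Zariski open set of tuples. Choose a rational tuple satisfying both conditions and clear denominators. The elements $w$ can then be taken in $R$. Finally, a non-zero directional derivative maps $V_i$ onto $V_{i-1}$ and $t_j^i$ to a multiple of $t_j^{i-1}$, which gives (a) for $i=2,1$.
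\end{proof}

\begin{lem}\label{lem: threefold}
Let $A$ be an abelian threefold. There is a birational morphism $X\to A$ from a smooth projective threefold with $c_3(X)=0$, and there are smooth prime divisors $G_+,G_-\subset X$, contracted to two different points of $A$, such that
\[
\big(G^3,\ G^2\cdot c_1(X),\ G\cdot c_2(X)\big)=
\begin{cases}
(-20,\,10,\,10)&\text{for }G=G_+,\\
(4,\,-2,\,-2)&\text{for }G=G_-.
\end{cases}
\]
\end{lem}
\begin{proof}
Blow up two points of $A$. The first Chern class then has degree $2$ on a line in either exceptional plane. In the first plane, blow up a smooth quintic curve and call the exceptional divisor $G_+$. In the notation of Example \ref{ex: curve}, we have $(g,\kappa)=(6,10)$. In the second plane, blow up two points and then the strict transform of the line through them, and call the last exceptional divisor $G_-$. Here $(g,\kappa)=(0,-2)$. Example \ref{ex: curve} gives the stated numbers. By \eqref{eq: additive}, the Euler characteristic of $X$ is $0+4\cdot2-10+2=0$.
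\end{proof}

\begin{prop}\label{prop: centre}
There are a smooth projective threefold $F$ and a separating homomorphism $\phi:\Z^5\to\Div(F)$ such that
\[
\int_F\phi(w)^i\cdot c_{3-i}(F)=0\qquad\text{for all }w\in\Z^5\text{ and }0\leq i\leq3.
\]
\end{prop}
\begin{proof}
We keep the notation of the two lemmas, fix an ample divisor $L$ on $X$ and put $h:=\sum_jt_j$. For $G\in\{G_+,G_-\}$ and an integral linear form $\tau$ on $R$, define elements of $V:=V_1\oplus V_2\oplus V_3$ by
\[
\Phi:=\sum_{i=1}^3\int_X(hL)^i\,c_{3-i}(X),\qquad
\Psi_{G,\tau}:=\sum_{i=1}^3\int_X\big((hL+\tau G)^i-(hL)^i\big)\,c_{3-i}(X).
\]
These polynomials have integer coefficients.

We claim that the convex hull of the elements $\Psi_{G,Nt_j}$, for $G=G_\pm$, $1\leq j\leq35$ and integers $N\geq1$, is all of $V$. A proper convex subset of $V$ lies in a half-space, so it suffices to show that every non-zero linear form $\Lambda$ on $V$ is unbounded above on these elements. Let $i$ be maximal with $\Lambda|_{V_i}\neq0$. By Lemma \ref{lem: forms} (a), there is a $j$ with $\Lambda(t_j^i)\neq0$. Then
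\[
\Lambda(\Psi_{G,Nt_j})=N^i\,\Lambda(t_j^i)\int_XG^i\,c_{3-i}(X)+O(N^{i-1}).
\]
By Lemma \ref{lem: threefold}, the leading coefficient is positive for one of the two choices of $G$. This proves the claim.

In particular, there is a finite relation
\begin{equation}\label{eq: convex}
\Phi+\sum_\nu\lambda_\nu\Psi_{G_\nu,\tau_\nu}=0,\qquad\lambda_\nu\geq0,\qquad\sum_\nu\lambda_\nu=1,
\end{equation}
in which each $\tau_\nu$ is a positive integer multiple of some $t_j$. The possible coefficients $(\lambda_\nu)$ form a non-empty rational polytope, so we may take them rational. Choose $m\geq1$ such that all $m^6\lambda_\nu$ are integers.\\

Let $\rho:F\to X$ be the pullback of multiplication by $m$ on $A$. It is \'etale of degree $m^6$, and $F$ is birational to $A$, hence connected. Since $G_\pm$ lies over a point of $A$, its preimage consists of $m^6$ disjoint isomorphic copies. So $F$ contains $2m^6$ pairwise disjoint divisors $G'$ of this kind. For each $\nu$, select $m^6\lambda_\nu$ copies of $G_\nu$ and put $\tau_{G'}:=\tau_\nu$ for these. As $\sum\lambda_\nu=1$, this can be done without selecting any copy twice. Put $\tau_{G'}:=0$ for the remaining copies and define
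\[
\phi(w):=h(w)\,\rho^*L+\sum_{G'}\tau_{G'}(w)\,G'.
\]
Products of distinct $G'$ vanish, and $c(F)=\rho^*c(X)$. Therefore, as polynomials on $R$,
\[
\sum_{i=1}^3\int_F\phi^i\cdot c_{3-i}(F)=m^6\Phi+\sum_\nu m^6\lambda_\nu\Psi_{G_\nu,\tau_\nu}.
\]
The right-hand side is zero by \eqref{eq: convex}. Taking homogeneous components gives the assertion for $i=1,2,3$. For $i=0$ it follows from $c_3(X)=0$.

It remains to see that $\phi$ is separating. Two points $x,y\in F$ lie on at most two of the divisors $G'$ in total. By Lemma \ref{lem: forms} (b), there is a $w\in R$ with $h(w)>0$ such that $\tau_{G'}(w)$ vanishes for these divisors and is non-negative for all others. So $\phi(w)=H+D$, with $H$ ample and $D$ an effective divisor missing $x$ and $y$. For large $k$, choose a section $s_0$ of $\Oh(kH)$ which vanishes at neither point. Let $s$ be its product with the canonical section of $\Oh(kD)$. Then $s$ is a section of $\Oh(\phi(kw))$, and $F_s=F_{s_0}\setminus D$ contains $x$ and $y$. This set is affine, being the complement of an effective Cartier divisor in an affine variety.
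\end{proof}

\section{Blow-ups}
\begin{thm}\label{thm: radical}
There is an integer $n_0$ with the following property. For all $n\geq n_0$ and $r\geq1$, there is a smooth complete rational variety $Y$ of dimension $n$ with smooth prime divisors $E_1,\dots,E_r$, linearly independent modulo numerical equivalence, such that
\[
\int_YE_l\cdot\omega_2\cdots\omega_n=0\qquad\text{for all }l\text{ and all }\omega_2,\dots,\omega_n\in H^2(Y).
\]
\end{thm}
\begin{proof}
Take $F$ and $\phi$ from Proposition \ref{prop: centre} and the embedding $F\subset P$ from Proposition \ref{prop: embedding}. Let $B\subset H^*(F)$ be the subalgebra generated by $\phi(\Z^5)$. Its part of degree $2i$ is spanned by the powers $\phi(w)^i$. So Proposition \ref{prop: centre} says that
\begin{equation}\label{eq: vanishing}
\int_F\beta\cdot c(F)=0\qquad\text{for all }\beta\in B.
\end{equation}
Put $n_0:=\dim P+2$ and $Q:=P\times\Pro^{n-\dim P}$. Choose distinct points $p_1,\dots,p_r$ in the second factor. Let $\pi:Y\to Q$ be the blow-up along the disjoint subvarieties $F_l:=F\times\{p_l\}$, with exceptional divisors $E_l$. Then $Y$ is a smooth complete rational variety. A line in a fibre of $E_l\to F_l$ has intersection number $-1$ with $E_l$ and misses the other exceptional divisors. Hence the $E_l$ are numerically independent.

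By \eqref{eq: additive}, the space $H^2(Y)$ is spanned by $\pi^*H^2(Q)$ and the $E_l$, and products of distinct $E_l$ vanish. It is therefore enough to show that $\int_Y\pi^*\gamma\cdot E_l^k=0$ for $k\geq1$ and $\gamma\in H^{2n-2k}(Q)$. By \eqref{eq: segre} and the normal bundle sequence of $F_l$,
\[
\int_Y\pi^*\gamma\cdot E_l^k=(-1)^{k-1}\int_{F_l}\big(\gamma\cdot c(Q)^{-1}\big)\big|_{F_l}\cdot c(F_l).
\]
Restriction from $Q$ to $F_l\cong F$ factors through $H^*(P)$, so it takes values in $B$. The integral vanishes by \eqref{eq: vanishing}.
\end{proof}

\begin{rem}
The proof shows that $f_Y(\pi^*\omega+\sum u_lE_l)=f_Q(\omega)$. By Example \ref{ex: toric}, the radical of $f_Y$ is exactly the span of the $E_l$. Thus, in a fixed dimension, one and the same non-degenerate form occurs as the intersection form modulo radical of smooth complete varieties with unbounded Picard number.
\end{rem}

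\begin{rem}
(Limitations) The number $n_0$ depends on the number of sections used in Proposition \ref{prop: embedding}. We have not computed it, and the argument does not determine the least dimension in which a degenerate form occurs. Neither construction applies to threefolds. We also do not know whether the intersection form of a smooth complete variety can vanish identically, as it does for the Moishezon threefolds in \cite{oguiso}.
\end{rem}

\end{document}
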